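\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tack}{T_{\mathrm{ack}}}
\newcommand{\Tprog}{T_{\mathrm{prog}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Bounds on Local Broadcast Schedules\\ in Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharp Bounds on Local Broadcast Schedules}
\institute{}
\maketitle

\begin{abstract}
In the local broadcast problem, each sender in a radio network must deliver its message to all of its neighbors. Ghaffari, Haeupler, Lynch and Newport showed that even a centralized schedule can need $\Omega(\Delta\log n)$ rounds, provided the contention $\Delta$ lies between $20\log n$ and $n^{0.1}$. We remove this restriction and find the leading constant. The worst-case length of an optimal schedule is
\[
(1+o(1))\min\Big\{\frac{\Delta\ln n}{(\ln 2)^2},\;n\Big\}
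\]
as $\Delta\to\infty$, uniformly in $n>\Delta$, and it is $\Theta(\min\{\Delta\log n,n\})$ for all $2\le\Delta<n$. The main step shows that no distribution of transmission patterns has an asymptotically better failure exponent than the Bloom filter. We also obtain a sharp progress bound in the dual graph model.
\end{abstract}

\section{Introduction}

Transmissions on a shared channel destroy one another, so a wireless algorithm must decide who speaks when. The \emph{local broadcast problem} isolates this task: some nodes hold messages, and each message has to reach every neighbor of its owner.

In the \emph{classical} radio model~\cite{CK85}, the \emph{Decay} strategy~\cite{BGI92} leads to a solution in $O(\Delta\log n)$ rounds. Here $n$ is the network size and $\Delta$ is the largest number of senders adjacent to one receiver. Ghaffari, Haeupler, Lynch and Newport~\cite{GHLN12} proved that some networks need $\Delta\log n/100$ rounds, even with a centralized schedule, when $20\log n\le\Delta\le n^{0.1}$. Their theorem leaves three questions. Is the full factor $\log n$ needed when contention is small? At what contention does it become optimal to let the senders speak one at a time? What is the true constant? We answer all three.

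We then consider the \emph{dual graph} model~\cite{KLNOR10}, where an adversary controls some of the links. A reduction from~\cite{GHLN12} turns our hard networks into a sharp bound on the time until every receiver has heard one message.

\underline{To summarize:} we (1) determine the order of the optimal schedule length for every $n$ and $\Delta$; (2) determine its leading constant whenever $\Delta\to\infty$, however slowly; and (3) determine the leading constant for centralized progress in the dual graph model, for contention $\Delta'\le n^{1-\Omega(1)}$.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & \bf Classical Model (Ack.) & \bf Dual Graph Model (Prog.)\\ \hline\hline
\bf Bound in \cite{GHLN12} & $\Theta(\Delta\log n)$ & $\Theta(\Delta'\log n)$\\ \hline
\bf Range & $20\log n\le\Delta\le n^{0.1}$ & $20\log n\le\Delta'\le n^{1/11}$\\ \hline\hline
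\bf This paper & $(1+o(1))\min\{\Delta\ln n/\kappa,\,n\}$ & $(1+o(1))\,\Delta'\ln(n/\Delta')/\kappa$\\ \hline
\bf Range & $\Delta\to\infty$, \ $\Delta<n$ & $\Delta'\to\infty$, \ $\Delta'\le n^{1-\Omega(1)}$\\ \hline
\end{tabular}
\caption{Worst-case length of optimal centralized schedules for acknowledgment and progress, where $\kappa=(\ln2)^2$.}
\label{fig:results}
\end{figure}

\paragraph{Result Details:}
Figure~\ref{fig:results} lists the bounds. The upper bounds come from a standard random construction, and our contribution is the lower bounds.

When $\Delta$ is much larger than $\log n$, we use a network with independent edges and a correlation inequality. This fails for smaller $\Delta$, because the rare receivers that miss a message may be those whose degree exceeds $\Delta$. For that range we prove a covering inequality (Lemma~\ref{lem:cover}). It implies that, for \emph{any} distribution on subsets of $[L]$ with $L=\Omega(d^2)$, one sample lies in the union of $d$ further samples with probability at least $\exp(-((\ln2)^2+o(1))L/d)$, as $d\to\infty$. The Bloom filter attains this exponent. The proof rests on a second inequality (Lemma~\ref{lem:poisson}): if two independent sparse random sets each rarely have a large overlap with a copy of themselves, then their overlap with each other has at least the exponential moments of a Poisson variable, up to a small error.

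We do not determine the leading constant for fixed $\Delta$; it differs from our formula already for $\Delta=2$. We also leave open the dual graph bound for $\Delta'=n^{1-o(1)}$.

\section{Model}

Time is divided into synchronous rounds. In the classical model the network is a graph, and a listening node receives a message in a round exactly when one of its neighbors transmits and the others are silent. In the dual graph model the network is a pair of graphs $G\subseteq G'$ on the same nodes. In each round an adversary sees who transmits and chooses which edges of $G'\setminus G$ are present. The classical rule is then applied to these edges together with those of $G$.

\paragraph{Notation \& Assumptions:}
We write $[L]=\{1,\dots,L\}$ and $\kappa=(\ln2)^2\approx0.48$. Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are measured in nats. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm, taken entrywise for matrices. We use the elementary inequality
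\begin{equation}\label{eq:kappa}
y\ln\frac1{1-e^{-y}}\le\kappa\qquad(y>0),
\end{equation}
in which equality holds at $y=\ln 2$.

\section{Problem}

We work in the one-shot setting of~\cite{GHLN12}. The network is bipartite, with \emph{senders} on one side and \emph{receivers} on the other, and every sender has one message. As in that paper, a message has to reach a receiver directly from its sender; relaying and coding are not considered.

A \emph{schedule} of length $L$ is a sequence $\sigma=(\sigma_1,\dots,\sigma_L)$ of sets of senders. Let $A_v=\{t:v\in\sigma_t\}$ be the set of rounds in which $v$ transmits. The schedule \emph{serves} the edge between $v$ and a receiver $r$ if $\sigma_t\cap N(r)=\{v\}$ for some $t$, that is, if
\[
A_v\not\subseteq\bigcup_{u\in N(r)\setminus\{v\}}A_u .
\]
It \emph{covers} the network if it serves every edge.

\paragraph{Time Bounds:}
Let $\Tack(n,\Delta)$ be the least $L$ such that every network with at most $n$ nodes and receiver degrees at most $\Delta$ is covered by some schedule of length $L$. The schedule may depend on the network.

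For the dual graph model, consider bipartite pairs $G\subseteq G'$ with at most $n$ nodes, in which every receiver has at least one $G$-neighbor and at most $\Delta'$ $G'$-neighbors. Let $\Tprog(n,\Delta')$ be the least $L$ such that each such pair has a schedule of length $L$ under which every receiver hears a message, whatever the adversary does.

Every successful execution of an algorithm defines a schedule. Our lower bounds therefore also hold for randomized and adaptive algorithms, with or without collision detection.

\section{Related Work}

\textbf{Radio Networks:} The closest earlier result is the lower bound of Ghaffari et al.~\cite{GHLN12}. From it, and from Alon et al.~\cite{ABLP91}, we take the plan of sampling a network and applying a union bound over all schedules. Covering schedules are the strongly selective version of ad hoc selective families, for which Clementi et al.~\cite{CCMPS01,CMS04} gave the upper bound $O(\Delta\log n)$. Newport~\cite{New14} derived a number of lower bounds for distributed radio algorithms by reductions.

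\smallskip\noindent
\textbf{Cover-Free Families and Filters:} If every set of $\Delta$ senders has its own receiver, a covering schedule is a cover-free family. The known bounds for these families~\cite{DR82,Fur96} give $\Omega(\Delta\log n/\log\Delta)$ for small $\Delta$. Gonen, Langberg and Sprintson~\cite{GLS22} meet the same logarithmic gap in group testing on hypergraphs. We avoid this loss by using a sparse set of receivers, and we do not improve the bounds for cover-free families themselves.

The constant $\kappa$ is that of the Bloom filter~\cite{Blo70}. It is also achieved by group testing designs of nearly constant column weight~\cite{JAS19} and by Kautz--Singleton codes~\cite{TS26}. The general lower bound for approximate membership~\cite{CFGMW78} corresponds to the weaker exponent $\ln2$ in place of $(\ln2)^2$. D'yachkov et al.~\cite{DVPS14} point out the same gap for almost disjunctive codes. Lemma~\ref{lem:cover} closes it asymptotically for the probability that a random codeword is covered, though not for their notion of capacity.

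\smallskip\noindent
\textbf{Techniques:} For large contention we adapt the method of ``disguised'' items from probabilistic group testing, due to Aldridge~\cite{Ald19}, Coja-Oghlan et al.~\cite{CGHL20}, and Bay, Price and Scarlett~\cite{BPS20}. The last paper finds a threshold of the same form as ours for a single unknown random set of nearly linear size. In our problem the neighborhoods are known when the schedule is chosen. For small contention we use the pinning argument of Montanari~\cite{Mon08} and of Raghavendra and Tan~\cite{RT12}. We also use measure-valued martingales in the spirit of stochastic localization~\cite{Eld18,EM21,CE22}, and a count of rare subsets similar to that in~\cite{Fur96}.

\section{Upper Bounds for Both Models}

In this section we analyze the usual Bloom filter construction, followed by a few rounds that repair its failures.

\begin{lemma}\label{lem:upper}
For all $2\le\Delta<n$,
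\begin{align*}
\Tack(n,\Delta)&\le\min\big\{(\Delta/\ln2+1)\lceil\log_2n\rceil+\Delta,\ n\big\},\\
\Tprog(n,\Delta)&\le(\Delta/\ln2+1)\lceil\log_2(n/\Delta)\rceil+\Delta .
\end{align*}
\end{lemma}

\begin{proof}
One round per sender gives the bound $n$. For the other bounds, take $b$ blocks of $q=\lceil(\Delta-1)/\ln2\rceil+1\le\Delta/\ln2+1$ rounds. In each block, every sender transmits in one uniformly random round. A block serves a given edge with probability at least $(1-1/q)^{\Delta-1}\ge e^{-(\Delta-1)/(q-1)}\ge1/2$.

There are at most $n\Delta$ edges. For $b=\lceil\log_2n\rceil$, some outcome therefore leaves at most $\Delta$ of them unserved, and we serve each of these in one extra round. In the dual graph model, fix one reliable edge at each receiver. It suffices to serve these edges in $G'$. There are at most $n$ of them, so $b=\lceil\log_2(n/\Delta)\rceil$ is enough.\qed
\end{proof}

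\section{Lower Bounds in the Classical Model}

In this section we prove that Lemma~\ref{lem:upper} is asymptotically exact for acknowledgment.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $\Delta_0$ such that, for all $n>\Delta\ge\Delta_0$,
\[
1-\eps\le\frac{\Tack(n,\Delta)}{\min\{\Delta\ln n/\kappa,\ n\}}\le1+\eps .
\]
Moreover, $\Tack(n,\Delta)=\Theta(\min\{\Delta\log n,n\})$ for all $2\le\Delta<n$.
\end{theorem}

The hard networks are provided by two lemmas, one for each range of contention.

\begin{lemma}\label{lem:dense}
Fix $\eps\in(0,1/4)$ and let $m$ be large enough. Suppose that $\Delta\ge4\eps^{-4}\ln m$ and $1\le\eta\le\min\{(1-\eps)\Delta\ln m/\kappa,\ m^{1/\eps}\}$. Then there is a network with $\eta$ senders, $m$ receivers and receiver degrees at most $\Delta$ that has no covering schedule of length at most $(1-\eps)\eta$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
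Fix $\eps\in(0,1/4)$ and $C\ge1$, let $\Delta$ be large enough, and suppose that $\Delta\le C\ln m$. Then there is a network with at most $m$ senders, $m$ receivers and receiver degrees at most $\Delta$ that has no covering schedule of length at most $(1-\eps)(\Delta-1)\ln m/\kappa$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
The upper bounds follow from Lemma~\ref{lem:upper}. For the lower bound, fix $\eps\in(0,1/4)$ and put $m=\lfloor\eps n\rfloor$, so that $\ln m=(1-o(1))\ln n$. If $\Delta\le4\eps^{-4}\ln m$, apply Lemma~\ref{lem:sparse}. Otherwise apply Lemma~\ref{lem:dense} with $\eta=\lfloor(1-\eps)\min\{n,\Delta\ln m/\kappa\}\rfloor$. In both cases the network has at most $n$ nodes and needs $(1-O(\eps))\min\{\Delta\ln n/\kappa,n\}$ rounds. Rescaling $\eps$ gives the first statement.

For the second statement only bounded $\Delta$ remains. Take $\lfloor\sqrt n\rfloor$ senders and one receiver for each pair of them. In a covering schedule the sets $A_v$ are distinct, so its length is at least $\log_2\lfloor\sqrt n\rfloor$.\qed
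\end{proof}

The assumption that $\Delta$ is large cannot be dropped from the first statement. For $\Delta=2$, the receivers define a graph on the senders with at most $n$ edges. Color this graph with $O(\sqrt n)$ colors and map the colors to an antichain of sets of rounds. Together with the example above, this gives $\Tack(n,2)=(\frac12+o(1))\log_2n$.

\subsection{Large Contention}

\begin{proof}[of Lemma~\ref{lem:dense}]
Put $p=(1+\eps)\kappa/\ln m$, $z=\lceil\ln^3m\rceil$ and $L=\lfloor(1-\eps)\eta\rfloor$. Include each edge independently with probability $p$. We show that three properties hold with probability $1-o(1)$ as $m\to\infty$.

\smallskip\noindent\emph{(i) All receiver degrees are at most $\Delta$.} The expected degree is at most $(1-\eps^2)\Delta$. By a Chernoff bound, a given degree exceeds $\Delta$ with probability at most $e^{-\eps^4\Delta/2}\le m^{-2}$.

\smallskip\noindent\emph{(ii) Every round with more than $z$ transmitters serves fewer than $z$ edges.} Otherwise there are $z$ senders and $z$ receivers such that each of these receivers has at most one neighbor among these senders. This has probability at most $\big(\eta m(1+z)(1-p)^{z-1}\big)^z=o(1)$.

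\smallskip\noindent\emph{(iii) Every schedule of length $L$ with at most $z$ transmitters per round leaves at least $\eta m^{\eps/2}/2$ edges unserved.} Fix such a schedule. At most $\eps\eta/2$ senders transmit more than $2z/\eps$ times. Delete them from all rounds, and call the resulting schedule $\sigma$. For any other sender, an edge that $\sigma$ does not serve was not served before the deletion either.

Suppose that $i$ senders transmit alone in some round of $\sigma$. Let $S$ be the set of senders that are neither deleted nor among these $i$. Then $|S|\ge(1-\eps/2)\eta-i\ge\eps\eta/2$. At most $L-i$ rounds have two or more transmitters, and $(L-i)/|S|\le1-\eps/2$. For $v\in S$ define
\[
\Psi(v)=\sum_{t:\,v\in\sigma_t}\ln\frac1{1-e^{-p(|\sigma_t|-1)}} .
\]
By~\eqref{eq:kappa}, one round contributes at most $\kappa/p+\ln(2/p)=(1+o(1))\kappa/p$ to $\sum_{v\in S}\Psi(v)$. So the average of $\Psi$ on $S$ is at most $(1-\eps/3)\kappa/p$. By Markov's inequality, at least $\eps^2\eta/6$ senders in $S$ have $\Psi(v)\le\kappa/p$.

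Let $\Gamma(v)$ consist of $v$ and all senders that share a round of $\sigma$ with $v$. Then $|\Gamma(v)|\le g:=1+2z^2/\eps$, and $\Gamma(v)$ meets at most $g^2$ of the sets $\Gamma(v')$. We can thus greedily choose a set $S'\subseteq S$ of at least $\eps^2\eta/(6g^2)$ senders that have $\Psi(v)\le\kappa/p$ and pairwise disjoint sets $\Gamma(v)$.

For $v\in S'$ and a receiver $r$, consider the event that $r$ is adjacent to $v$ and has another transmitting neighbor in every round of $\sigma$ that contains $v$. Increasing events in a product space are positively correlated (Harris's inequality, see~\cite{AS}). So this event has probability at least $pe^{-\Psi(v)}\ge pm^{-1/(1+\eps)}$. The events for different pairs $(v,r)$ depend on disjoint sets of edges, and the expected number that occur is at least $\eta m^{\eps/2}$. By a Chernoff bound, fewer than $\eta m^{\eps/2}/2$ occur with probability at most $\exp(-\eta m^{\eps/2}/8)$. The number of schedules in question is at most $(\eta+1)^{zL}=\exp(O(\eta\ln^4m))$, so a union bound proves (iii).

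\smallskip
Now take a network with all three properties and any schedule of length $L$. Its rounds with at most $z$ transmitters leave at least $\eta m^{\eps/2}/2>zL$ edges unserved. By (ii), the other rounds cannot serve all of these.\qed
\end{proof}

\subsection{Small Contention}

The following covering inequality is our main lemma. The sets in it need not be distinct, so by approximation it applies to every distribution on subsets of $[L]$.

\begin{lemma}\label{lem:cover}
Fix $\gamma\in(0,1)$ and let $d$ be large enough. Let $L\ge\gamma d^2$, and let $(A_v)_{v\in V}$ be subsets of $[L]$ with $|V|\ge e^{\gamma L/d}$. If $v,u_1,\dots,u_d$ are independent and uniform in $V$, then
\[
\Pr\Big[A_v\subseteq\bigcup_{i:\,u_i\ne v}A_{u_i}\Big]\ge\exp\big(-(\kappa+\gamma)L/d\big).
\]
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:sparse}]
Put $d=\Delta-1$, $L=\lfloor(1-\eps)d\ln m/\kappa\rfloor$ and $\gamma=\min\{\eps/10,1/C\}$, and take $\eta=\lceil m^{\eps/4}\rceil$ senders. Then $L\ge d\ln m\ge\gamma d^2$ and $e^{\gamma L/d}\le m^{\eps/4}\le\eta$. Each receiver independently chooses $d+1$ uniformly random senders, with replacement, as its neighbors.

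Fix a schedule of length $L$. By Lemma~\ref{lem:cover}, each receiver has an unserved edge with probability at least $m^{-1+3\eps/4}$. So the schedule covers the network with probability at most $\exp(-m^{3\eps/4})$. There are $2^{\eta L}=\exp(O(m^{\eps/4}\ln^2m))$ schedules, and $m$ is large because $\Delta$ is. Hence some network is covered by none of them.\qed
\end{proof}

\subsection{The Covering Inequality}

We derive Lemma~\ref{lem:cover} from the next lemma, which is proved in Sections~\ref{sec:poisson} and~\ref{sec:drift}. Put $k=L/d^2$. Call a random set $B\subseteq[L]$ \emph{$K$-light} if it contains each element with probability at most $K/d$, and an independent copy $B'$ satisfies
\[
\ln\E\exp(|B\cap B'|/K)\le Kk .
\]

\begin{lemma}\label{lem:poisson}
Fix $K\ge1$ and let $d$ be large enough. If $B,U\subseteq[L]$ are independent and $K$-light, then for all $0<s\le K$,
\[
\ln\E(1+s)^{|B\cap U|}\ge s\,\E|B\cap U|-O_K\big(k(\ln d)^{-1/4}\big).
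\]
\end{lemma}

For a Poisson variable the two main terms are equal. Bounded marginals alone would not suffice. In a $d\times d$ grid, let $B$ contain one random point of each row and let $U$ be a random row; then $|B\cap U|$ is always $1$.

\begin{proof}[of Lemma~\ref{lem:cover}]
Put $w=L/d=kd$ and $\eta=|V|$, and recall that $k\ge\gamma$. Let $\delta\le\gamma$ be a small positive constant depending on $\gamma$, and let $d$ be large in terms of both. For a fixed \emph{target} $v$, a \emph{draw} is the random set $D=A_u$, where $u$ is uniform in $V$, except that $D=\emptyset$ if $u=v$.

We cover $A_v$ in four steps that use disjoint groups of draws. Step~3 uses almost all of the draws and accounts for the constant $\kappa$. Along the way we discard four classes of targets, each of size at most $\delta^2\eta$. Discarded senders still appear in draws.

\smallskip\noindent\emph{Step 1: crowded rounds.}
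Choose $K_0\ge1$ such that $ye^{-\delta y/2}\le\delta^3/2$ for all $y\ge K_0$. Let $\pi_t=\Pr_u[t\in A_u]$, and call $t$ \emph{crowded} if $\pi_t>K_0/d$. A draw contains a crowded round $t$ with probability at least $\pi_t-1/\eta\ge\pi_t/2$. For uniform $v$, the expected number of crowded rounds of $A_v$ missed by $\lceil\delta d\rceil$ draws is thus at most
\[
\sum_{t\text{ crowded}}\pi_te^{-\delta d\pi_t/2}\le\delta^3w/2 .
\]
Apply Markov's inequality twice. After discarding at most $\delta^2\eta$ targets, these draws miss at most $\delta w$ crowded rounds of $A_v$ with probability at least $1/2$.

Let $A'_v$ be the set of rounds in $A_v$ that are not crowded. Its average size is at most $K_0w$. Put $K_1=K_0/\delta^2$. Discard the at most $\delta^2\eta$ targets with $|A'_v|>K_1w$, and reset $A'_v=\emptyset$ for them.

\smallskip\noindent\emph{Step 2: rounds that are cheap to cover.}
Put $\theta=\delta/K_1$. Call $U\subseteq A'_v$ \emph{hard} for $v$ if
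\[
\Pr[\,|D\cap U|\ge h\,]\le e^{-\theta h}\qquad\text{for all real }h\ge k/\theta .
\]
The empty set is hard, and subsets of hard sets are hard. If $U\subseteq A'_v$ and $|U|\le jk/\theta$, then the part of $U$ missed by $j$ draws is hard with probability at least $e^{-\theta|U|}$. This follows by induction on $j$: if $U$ is not hard, then for some $h\ge k/\theta$ the first draw removes at least $h$ elements with probability more than $e^{-\theta h}$. We have $|A'_v|\le K_1w=\delta dk/\theta$. So $\lceil\delta d\rceil$ draws reduce $A'_v$ to a hard set with probability at least $e^{-\delta w}$.

\smallskip\noindent\emph{Step 3: the hard part.}
Put $d'=d-4\lceil\delta d\rceil$ and $C=e^{1/\delta}$. Let $Y$ be the union of $d'$ draws, and define $f_v(U)=\E\,C^{-|U\setminus Y|}$. For every $v\in V$, let $B_v$ minimize $f_v$ among the sets that are hard for $v$. Put $p_t=\Pr_u[t\in B_u]\le K_0/d$.

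Fix any $v$ and let $u$ be uniform. For $k/\theta\le h\le K_1w$ we have $1/\eta\le e^{-\delta w}\le e^{-\theta h}$, and hence $\Pr[|B_u\cap B_v|\ge h]\le2e^{-\theta h}$. Larger overlaps do not occur. Integrating this tail bound gives
\begin{equation}\label{eq:selfoverlap}
\E_u\exp\big(\tfrac\theta2|B_u\cap B_v|\big)\le e^{k/2}+2\le3e^{k/2}.
\end{equation}

We claim that, for all but $\delta^2\eta$ targets $v$, every vector $s\in[0,C]^L$ supported on $B_v$ satisfies
\begin{equation}\label{eq:mgf}
\E\prod_{t\in D}(1+s_t)\ge\exp\big(\langle p,s\rangle-\delta k\big).
\end{equation}
Suppose instead that more than $\delta^2\eta$ targets $v$ have a vector $s^v$ violating~\eqref{eq:mgf}. The numbers $\langle p,s^v\rangle$ lie in $[0,CK_0K_1k]$. By the pigeonhole principle, there is a set $V'$ of $\beta\eta$ violating targets for which they all lie in one interval $[y,y+\delta k/4]$. Here we can take $\beta\in[\beta_0/2,\beta_0]$ for any sufficiently small constant $\beta_0=\beta_0(\gamma,\delta)>0$.

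Let $B=B_u$ with $u$ uniform in $V\setminus V'$. Independently, choose $v$ uniformly in $V'$, and form $U$ by including each $t$ independently with probability $s^v_t/C$. By~\eqref{eq:selfoverlap}, both sets are $K$-light for a constant $K\ge C$ that depends only on $\gamma$ and $\delta$. Since $u\ne v$ and $B_u\subseteq A_u$, the failure of~\eqref{eq:mgf} gives
\[
\ln\E(1+C)^{|B\cap U|}=\ln\E\prod_{t\in B_u}(1+s_t^v)\le y-\tfrac34\delta k+\ln\tfrac1{1-\beta}.
\]
On the other hand, \eqref{eq:selfoverlap} and Jensen's inequality give
\[
C\,\E|B\cap U|\ge y-\beta C\,\E_{u,v\in V'}|B_u\cap B_v|\ge y-\frac{2\beta C}{\theta}\Big(\frac k2+\ln\frac3\beta\Big).
\]
As $k\ge\gamma$, we can choose $\beta_0$ so small that each of the two terms involving $\beta$ is at most $\delta k/8$. For large $d$, these bounds contradict Lemma~\ref{lem:poisson}. This proves the claim, and we discard the exceptional targets.

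We now apply~\eqref{eq:mgf} to one draw at a time. Let $g_t(j)=1-(1-1/C)(1-p_t)^j$, which lies in $[1/C,1]$. Let $Y_i$ be the union of the first $i$ of the $d'$ draws, and put
\[
M_i=\prod_{t\in B_v\setminus Y_i}g_t(d'-i).
\]
Given $Y_i$, put $j=d'-i-1$ and use~\eqref{eq:mgf} with $s_t=1/g_t(j)-1$ on $B_v\setminus Y_i$ and $s_t=0$ elsewhere. Since $g_t(j)e^{p_ts_t}\ge g_t(j)(1+p_ts_t)=g_t(j+1)$, we get $\E[M_{i+1}\mid Y_i]\ge e^{-\delta k}M_i$. Therefore
\[
f_v(B_v)=\E M_{d'}\ge e^{-\delta w}M_0\ge e^{-\delta w}\prod_{t\in B_v}(1-e^{-d'p_t}).
\]
By~\eqref{eq:kappa}, the average over all $v\in V$ satisfies
\[
\E_v\sum_{t\in B_v}\ln\frac1{1-e^{-d'p_t}}=\sum_{t:\,p_t>0}p_t\ln\frac1{1-e^{-d'p_t}}\le\frac{\kappa L}{d'} .
\]
So the inner sum is at most $(1+\delta)\kappa L/d'$ for at least $\delta\eta/2$ targets. Call such a target \emph{good} if it is never discarded. For good $v$ we have $f_v(B_v)\ge e^{-(\kappa+O(\delta))w}\ge2e^{-w}$. By the choice of $B_v$, every set $U$ that is hard for $v$ then satisfies
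\[
\Pr[\,|U\setminus Y|\le\delta w\,]\ge f_v(U)-C^{-\delta w}\ge f_v(B_v)-e^{-w}\ge\tfrac12e^{-(\kappa+O(\delta))w}.
\]

\smallskip\noindent\emph{Step 4: the remainder.}
At most $2\delta w$ rounds of $A_v$ are left. Put $j=\lceil k\rceil\le2k/\delta$ and $\pi(S)=\Pr_u[S\subseteq A_u]$. Then
\[
\E_v\sum_{S\subseteq A_v,\ |S|\le j}\frac1{\pi(S)}\le\sum_{i\le j}\binom Li\le(eL/j)^j .
\]
After discarding at most $\delta^2\eta$ targets, the inner sum is at most $\Gamma=\delta^{-2}(eL/j)^j$. Note that $\ln\Gamma=O_\delta(k\ln d)=o(w)$. Every $S$ in the sum has $\pi(S)\ge1/\Gamma\ge2/\eta$, so a draw contains $S$ with probability at least $\pi(S)/2$.

Let $U\subseteq A_v$ have size $r\ge j$, and put $Z=|D\cap U|$. By the Cauchy--Schwarz inequality,
\[
\E\binom Zj\ge\frac12\sum_{S\subseteq U,\,|S|=j}\pi(S)\ge\frac1{2\Gamma}\binom rj^2\ge\Big(\frac{\delta^2r^2}{2eLj}\Big)^j .
\]
Put $b_r=1+2eLj/(\delta r)^2$. The binomial theorem gives
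\begin{equation}\label{eq:remainder}
\E\big[b_r^{Z}\,\mathbf 1_{Z\ge j}\big]\ge(b_r-1)^j\,\E\binom Zj\ge1 .
\end{equation}
We deduce that, for $i\ge1$, any $U\subseteq A_v$ of size $r\le ij$ is covered by $i$ draws with probability at least $(2\Gamma\, b_1\cdots b_r)^{-1}$. If $r\le j$, one draw suffices. If $r>j$, condition on the first draw and apply induction on $i$ when $Z\ge j$. The bound then follows from~\eqref{eq:remainder}, because $b_{r-Z+1}\cdots b_r\ge b_r^Z$.

Since $Lj\le2w^2/\delta$, we have
\[
\sum_{1\le r\le2\delta w}\ln b_r\le w\int_0^{2\delta}\ln\Big(1+\frac{4e}{\delta^3\xi^2}\Big)d\xi=O\big(\delta\ln\tfrac1\delta\big)w .
\]
So $2\lceil\delta d\rceil$ draws cover the remainder with probability at least $e^{-O(\delta\ln(1/\delta))w}$.

\smallskip
The four steps use $d$ draws in total, and at least $(\delta/2-4\delta^2)\eta\ge\delta\eta/4$ targets are good. Multiplying the bounds, the probability in the lemma is at least $\exp(-(\kappa+O(\delta\ln(1/\delta)))w)$. This proves the lemma when $\delta$ is small enough.\qed
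\end{proof}

\subsection{Overlaps of Light Sets}\label{sec:poisson}

To prove Lemma~\ref{lem:poisson}, we repeatedly condition $B$ and $U$ on containing a common element, at a rate close to their current expected overlap. The expected number of such elements is essentially a lower bound on $\ln\E(1+s)^{|B\cap U|}$. The main work is to show that the rate hardly decreases over time. We begin with some definitions. Throughout, $\ell=\ln d$ and $d$ is large.

The \emph{mean} and \emph{covariance} of a law on subsets of $[L]$ are those of the indicator vector. A \emph{splitting} of a law $\mu$ is a random law $\mu'$, taking finitely many values, with $\E\mu'=\mu$. Let $x$ and $x'$ be the means of $\mu$ and $\mu'$. The \emph{information} and the \emph{variance} of the splitting are, respectively,
\[
H(\mu)-\E H(\mu')=\E\,\mathrm{KL}(\mu'\|\mu)\quad\text{and}\quad\E\|x'\|^2-\|x\|^2=\E\|x'-x\|^2 .
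\]
Both quantities add up over successive splittings. Call $\mu$ \emph{stable} if each of its splittings has variance at most $\ell$ times its information.

\begin{lemma}\label{lem:stable}
Every law has a splitting into stable laws whose variance is at least $\ell$ times its information.
\end{lemma}

\begin{proof}
Choose a splitting that maximizes $\E[\|x'\|^2+\ell H(\mu')]$. The maximum exists because the graph of a continuous function on a simplex has a compact convex hull. Comparison with the trivial splitting gives the inequality. If some outcome were not stable, splitting it further would increase the objective.\qed
\end{proof}

Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$. Define
\[
\chi(a)=\chi_0\big(\ln(da)/\ell\big),\qquad\phi(\xi,\zeta)=\xi\zeta\,\chi(1/d+\xi+\zeta)\quad(0\le\xi,\zeta\le1).
\]
Both $a\chi'(a)$ and $a^2\chi''(a)$ are $O(1/\ell)$. Hence
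\begin{equation}\label{eq:hess}
\phi_{\xi\xi}=O(1/\ell),\qquad\phi_{\zeta\zeta}=O(1/\ell),\qquad\phi_{\xi\zeta}=\chi(1/d+\xi+\zeta)+O(1/\ell).
\end{equation}
For laws $\mu,\nu$ with means $x,y$ and covariances $P,Q$, put
\[
a_i=1/d+x_i+y_i,\qquad\chi_i=\chi(a_i),\qquad\lambda_i=\phi(x_i,y_i)=\chi_ix_iy_i .
\]
If $x_jy_j>0$, conditioning both laws on containing $j$ changes $(x_i,y_i)$ by $(\alpha_{ij},\beta_{ij})=(P_{ij}/x_j,\,Q_{ij}/y_j)$. Let $r_{ij}$ be the resulting change in $\phi(x_i,y_i)$ minus its linear part $(\alpha_{ij},\beta_{ij})\cdot\nabla\phi(x_i,y_i)$. Finally, put
\[
q=\sum_{j}\lambda_j\sum_i(\alpha_{ij}^2+\beta_{ij}^2).
\]

\begin{lemma}\label{lem:drift}
If $\mu$ and $\nu$ are stable, then $\sum_j\lambda_j\sum_ir_{ij}\ge-O(\ell^{-1/4})\,(q+\|a\|^2)$.
\end{lemma}

We prove this in Section~\ref{sec:drift}, after showing how it is used.

\begin{proof}[of Lemma~\ref{lem:poisson}]
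Let $J$ be a large integer and put $h=s/J$. We write $o_J(1)$ for terms that vanish as $J\to\infty$ with all other parameters fixed. Start with $\mu$ and $\nu$ equal to the laws of $B$ and $U$, and repeat the following three moves $J$ times.
\begin{enumerate}
\item Split $\mu$ as in Lemma~\ref{lem:stable}.
\item Split $\nu$ as in Lemma~\ref{lem:stable}.
\item For each $j$, with probability $h\lambda_j$ declare a \emph{hit} at $j$. In that case replace $\mu$ and $\nu$ by their conditional laws $\mu^j$ and $\nu^j$ given that the set contains $j$. With the remaining probability declare a \emph{miss}. In that case replace $\mu$ by
\[
\Big(\mu-h\sum_j\lambda_j\mu^j\Big)\Big/\Big(1-h\sum_j\lambda_j\Big),
\]
and update $\nu$ in the same way.
\end{enumerate}
Since $\lambda_j\mu^j\le\mu$, a miss multiplies each probability by $1+O(hL)$. So the process is well defined for large $J$, and misses contribute only $o_J(1)$ in total to the information and to the Taylor remainders below. Every move is a splitting of each law, so supports only shrink. After a hit at $j$ we have $x_j=1$ and $\chi_j=0$ forever. Thus no element is hit twice.

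Let $N$ be the expected number of hits. Let $I_\mu$ and $I_\nu$ be the total expected information of all moves for $\mu$ and for $\nu$. Let $I^*$ be the part of $I_\mu+I_\nu$ that comes from moves 1 and 2. Let $X$ be the final value of $\E(\|x\|^2+\|y\|^2)$. Then $X$ bounds the total variance of all moves, and so
\begin{equation}\label{eq:budget}
I^*\le X/\ell,\qquad h\sum\E q\le X,\qquad\E\|a\|^2\le3(k+X)\ \text{ at all times},
\end{equation}
where the sum runs over the $J$ executions of move 3.

\smallskip\noindent\emph{The entropy of the hits.}
Let $\tau\in\{0,1,\dots,L\}^J$ record the outcomes of move 3, with $0$ for a miss. A hit at $j$ has relative entropy $\ln(1/x_j)$ for $\mu$ and $\ln(1/y_j)$ for $\nu$. As $\lambda_j\le x_jy_j$, the entropy of an entry of $\tau$ given the entire past is at least
\[
\sum_jh\lambda_j\Big(1+\ln\frac1h+\ln\frac1{x_j}+\ln\frac1{y_j}\Big)-(hL)^2 .
\]
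Summing over the entries gives
\begin{equation}\label{eq:entropy}
H(\tau)+N\ln h\ge N+I_\mu+I_\nu-I^*-o_J(1).
\end{equation}

\smallskip\noindent\emph{A change of measure.}
At the end of the process, sample $\hat B$ and $\hat U$ independently from the final laws. Both contain all the hit elements. Their marginal laws are the original laws $\mu_0$ and $\nu_0$. Also,
\[
H(\tau,\hat B,\hat U)\ge H(\tau)+H(\mu_0)+H(\nu_0)-I_\mu-I_\nu .
\]
For $s'>0$, give a record with $i$ hits the weight $(s'/J)^i$. The records whose hits are distinct elements of a set $S$ have total weight at most $(1+s')^{|S|}$. Recall Gibbs' inequality: $\ln\sum_\omega F(\omega)\ge\E\ln F(\hat\omega)+H(\hat\omega)$ for every nonnegative function $F$ and every random $\hat\omega$. Applied to the triple $(\tau,\hat B,\hat U)$, it gives, for all $\theta\ge0$,
\begin{equation}\label{eq:gibbs}
\ln\E\big[((1+s')e^\theta)^{|B\cap U|}\big]\ge N\ln\frac{s'}J+H(\tau)+\theta\,\E|\hat B\cap\hat U|-I_\mu-I_\nu .
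\end{equation}
Taking $s'=s$ and $\theta=0$, and using~\eqref{eq:budget} and~\eqref{eq:entropy}, we get
\begin{equation}\label{eq:cross}
\ln\E(1+s)^{|B\cap U|}\ge N-X/\ell-o_J(1).
\end{equation}

The same argument applies to two independent samples from the final $\mu$. It gives~\eqref{eq:gibbs} with an independent copy $B'$ of $B$ in place of $U$, with $2I_\mu$ in place of $I_\mu+I_\nu$, and with the final $\E\|x\|^2$ as the expected overlap. It applies to $\nu$ as well. Take $s'=\theta=1/(2K)$, so that by lightness both left sides are at most $Kk$. Adding the two inequalities and using~\eqref{eq:entropy}, we obtain
\[
2Kk\ge\frac X{2K}-2N\ln(2K^2)-2I^*-o_J(1).
\]
Since $I^*\le X/\ell$, for large $d$ and $J$ this yields
\begin{equation}\label{eq:X}
X=O_K(k+N).
\end{equation}

\smallskip\noindent\emph{The rate of hits.}
Let $\Phi=\sum_i\phi(x_i,y_i)=\sum_i\lambda_i$. Initially all $\chi_i$ equal $1$, so $\Phi=\E|B\cap U|$. The pair $(x,y)$ is a martingale, so the expected change of $\Phi$ in a move is its expected Taylor remainder. Moves 1 and 2 each change only one of $x$ and $y$. By~\eqref{eq:hess}, they decrease $\E\Phi$ by at most $O(1/\ell)$ times their variance. In move 3 both laws are stable. By Lemma~\ref{lem:drift}, the hits decrease $\E\Phi$ by at most $O(\ell^{-1/4})\,h\,\E(q+\|a\|^2)$. Using~\eqref{eq:budget} and~\eqref{eq:X}, we find that at all times
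\[
\E\Phi\ge\E|B\cap U|-O_K(\ell^{-1/4})(k+N)-o_J(1).
\]
Now $N=h\sum\E\Phi$, summed over the $J$ executions of move 3. So for large $J$,
\[
N\ge s\,\E|B\cap U|-O_K(\ell^{-1/4})(k+N).
\]
Since $s\,\E|B\cap U|\le K^3k$, this gives $N\ge s\,\E|B\cap U|-O_K(k\ell^{-1/4})$. The lemma follows from~\eqref{eq:cross} and~\eqref{eq:X}.\qed
\end{proof}

\subsection{The Drift Estimate}\label{sec:drift}

\begin{proof}[of Lemma~\ref{lem:drift}]
Call a quantity \emph{negligible} if it is $O(\ell^{-1/4})(q+\|a\|^2)$. Let $B$ have law $\mu$, and let $B_i$ be the indicator of $i\in B$. For $0<x_j<1$, conditioning on $B_j$ is a splitting with variance $\sum_iP_{ij}^2/(x_j(1-x_j))$ and information at most $x_j\ln(e/x_j)$. The function $\xi^2\ln(e/\xi)$ increases on $(0,1]$, so stability gives
\begin{equation}\label{eq:column}
\sum_iP_{ij}^2\le3\ell^2b^2\qquad\text{whenever }b\ge\max\{x_j,d^{-2}\}.
\end{equation}
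The same holds for $Q$ and $y_j$. In particular, $\|P\|^2$ and $\|Q\|^2$ are at most $3\ell^2\|a\|^2$. Note also that $P_{ij},Q_{ij}\ge-a_ia_j$.

By Taylor's formula and~\eqref{eq:hess}, $r_{ij}=\tilde\chi_{ij}\alpha_{ij}\beta_{ij}+O((\alpha_{ij}^2+\beta_{ij}^2)/\ell)$, where
\[
\tilde\chi_{ij}=\int_0^12(1-\xi)\,\chi\big(a_i+\xi(\alpha_{ij}+\beta_{ij})\big)\,d\xi\in[0,1].
\]
So it suffices to show that
\begin{equation}\label{eq:mainsum}
\sum_{i,j}\lambda_j\tilde\chi_{ij}\alpha_{ij}\beta_{ij}=\sum_{i,j}\chi_j\tilde\chi_{ij}P_{ij}Q_{ij}
\end{equation}
is nonnegative up to a negligible error. Indices $i$ with $x_iy_i=0$ contribute nothing to this sum, and from now on we restrict all sums and matrices to the other indices.

Put $\omega_i=\chi_i\sqrt{y_i/x_i}$ and $\omega'_i=\chi_i\sqrt{x_i/y_i}$. The inequality $2\omega_i\omega_j\le\omega_i^2+\omega_j^2$, its analogue for $\omega'$, and the symmetry of $P$ and $Q$ give
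\begin{equation}\label{eq:weighted}
\sum_{i,j}\omega_i\omega_jP_{ij}^2\le q,\qquad\sum_{i,j}\omega'_i\omega'_jQ_{ij}^2\le q .
\end{equation}
Given a threshold $R$, call a pair $(i,j)$ \emph{low} if $Q_{ij}\le Ra_ia_j$, \emph{high} if $Q_{ij}>\ell^{10}Ra_ia_j$, and \emph{middle} otherwise. The thresholds $\ell^{10},\ell^{20},\dots,\ell^{10\lceil\sqrt\ell\rceil}$ have disjoint sets of middle pairs. So we can fix one of them, $R$, for which
\begin{equation}\label{eq:middle}
\sum_{(i,j)\text{ middle}}\omega'_i\omega'_jQ_{ij}^2\le q/\sqrt\ell .
\end{equation}
Note that $\ell^{10}\le R\le d$ and $\ln R=O(\sqrt\ell\ln\ell)$.

\smallskip\noindent\emph{Step 1: dropping the pairs that are not low.}
For such a pair $Q_{ij}>0$, so its term in~\eqref{eq:mainsum} is at least $-a_ia_jQ_{ij}\ge-Q_{ij}^2/R$. The sum of these lower bounds is negligible.

\smallskip\noindent\emph{Step 2: replacing $\tilde\chi_{ij}$ by $\chi_i$ on the low pairs.}
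A low pair has $|Q_{ij}|\le Ra_ia_j$. We bound the error of the replacement in three cases.
\begin{itemize}
\item Suppose $y_j\le a_j/R$. By~\eqref{eq:column} and the Cauchy--Schwarz inequality, we have $\sum_i|P_{ij}Q_{ij}|\le3\ell^2a_j^2/R$. The total over such $j$ is negligible.
\item Suppose $y_j>a_j/R$ and $|\alpha_{ij}|>R^3a_i$. Then $|\beta_{ij}|\le R^2a_i$, and so $|\alpha_{ij}\beta_{ij}|\le\alpha_{ij}^2/R$. The total error from these pairs is at most $q/R$.
\item Otherwise $|\alpha_{ij}+\beta_{ij}|\le2R^3a_i$. Since $a_i+\alpha_{ij}+\beta_{ij}>0$, the argument of $\chi$ in the definition of $\tilde\chi_{ij}$ lies between $(1-\xi)a_i$ and $3R^3a_i$. As $\chi$ is $O(1/\ell)$-Lipschitz in the logarithm of its argument, $|\tilde\chi_{ij}-\chi_i|=O(\ln R/\ell)$. The total error is $O(q\ln R/\ell)$, which is negligible.
\end{itemize}
Write the matrix $(\chi_i\chi_jQ_{ij})$ as $Y+Y^{\rm mid}+Y^{\rm high}$, according to the three types of pairs. It remains to bound $\langle P,Y\rangle$ from below.

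\smallskip\noindent\emph{Step 3: pinning.}
Put $M=\ell^5R$ and $A=\sum_ia_i$. Sample indices independently, choosing $j$ with probability $a_j/A$. Let $W_g$ record the first $g$ sampled indices together with their values $B_j$, and put $G_g=\sum_ia_iH(B_i\mid W_g)$. Since $H(B_i)\le2\ell a_i$, we have $G_0\le2\ell\|a\|^2$. Moreover,
\[
G_g-G_{g+1}=\frac1A\sum_{i,j}a_ia_j\,I(B_i;B_j\mid W_g).
\]
So for some $g<MA$, the variable $W=W_g$ satisfies
\begin{equation}\label{eq:pin}
\sum_{i,j}a_ia_j\,I(B_i;B_j\mid W)\le\frac{2\ell\|a\|^2}M,\qquad I(B;W)\le\frac{gG_0}A\le2\ell M\|a\|^2 .
\end{equation}
Write $P=P'+P''$, where $P'$ is the covariance of the conditional mean given $W$, and $P''$ is the expected conditional covariance. Both are positive semidefinite. By stability and~\eqref{eq:pin}, $\operatorname{tr}P'\le2\ell^2M\|a\|^2$. Since $0\preceq P'\preceq P$, we have $\|P'\|\le\|P\|$. After conjugating by $\operatorname{diag}(\sqrt{\omega_i})$, the same fact shows that the first bound in~\eqref{eq:weighted} also holds for $P'$.

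\smallskip\noindent\emph{Step 4: the term $\langle P',Y\rangle$.}
The matrix $Y+Y^{\rm mid}+Y^{\rm high}$ is positive semidefinite, so its inner product with $P'$ is nonnegative. We have $\omega_i\omega'_i=\chi_i^2$. Hence~\eqref{eq:weighted}, \eqref{eq:middle} and the Cauchy--Schwarz inequality give $|\langle P',Y^{\rm mid}\rangle|\le q\ell^{-1/4}$.

The matrix $Y^{\rm high}$ is symmetric with nonnegative entries, and by~\eqref{eq:column},
\[
\sum_jY^{\rm high}_{ij}a_j\le\sum_j\frac{Q_{ij}^2}{\ell^{10}Ra_i}\le\frac{3a_i}{\ell^8R}.
\]
By the Schur test, its operator norm is at most $3/(\ell^8R)$. Therefore
\[
\langle P',Y^{\rm high}\rangle\le\frac{3\operatorname{tr}P'}{\ell^8R}\le\frac{6\|a\|^2}\ell .
\]
So $\langle P',Y\rangle$ is nonnegative up to a negligible error.

\smallskip\noindent\emph{Step 5: the term $\langle P'',Y\rangle$.}
Let $b=\E[B_iB_j\mid W]$ and $b'=\E[B_i\mid W]\,\E[B_j\mid W]$. The relative entropy between Bernoulli laws with means $b$ and $b'$ is at least $(b-b')^2/(2(b+b'))$. By the data processing and Cauchy--Schwarz inequalities,
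\[
(P''_{ij})^2\le2\,\E[b+b']\;I(B_i;B_j\mid W),\qquad\E[b+b']=2x_ix_j+P_{ij}+P'_{ij}.
\]
This also holds for $i=j$. Now apply the Cauchy--Schwarz inequality once more, with~\eqref{eq:pin} and the bounds $|Y_{ij}|\le Ra_ia_j$ and $\|Y\|\le\|Q\|$:
\begin{align*}
\langle P'',Y\rangle^2&\le\frac{4\ell\|a\|^2}M\sum_{i,j}\frac{Y_{ij}^2}{a_ia_j}\,(2x_ix_j+P_{ij}+P'_{ij})\\
&\le\frac{4\ell\|a\|^2}M\,\big(2\|Q\|^2+2R\|Q\|\|P\|\big)\le\frac{48\|a\|^4}{\ell^2}.
\end{align*}
So this term is negligible. This proves the lemma, and completes the proof of Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Lower Bound in the Dual Graph Model}

In this section we transfer our networks to the dual graph model, using the proxy construction of Ghaffari et al.~\cite{GHLN12}.

\begin{theorem}\label{thm:dual}
Fix $\delta\in(0,1)$. As $\Delta'\to\infty$, uniformly over all $n$ with $\Delta'\le n^{1-\delta}$,
\[
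\Tprog(n,\Delta')=(1+o(1))\,\frac{\Delta'\ln(n/\Delta')}{\kappa}.
\]
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. For the lower bound, fix a small $\eps\le\delta/2$ and put $m=\lfloor n/(2\Delta')\rfloor\ge n^\delta/3$. If $\Delta'\le4\eps^{-4}\ln m$, apply Lemma~\ref{lem:sparse}. Otherwise apply Lemma~\ref{lem:dense} with $\eta=\lfloor(1-\eps)\Delta'\ln m/\kappa\rfloor$, which is at most $\min\{n/2,m^{1/\eps}\}$ for large $n$. In both cases we obtain a classical network $F$ with at most $n/2$ senders and at most $m\Delta'\le n/2$ edges. Every schedule that covers $F$ has length at least $(1-O(\eps))\Delta'\ln(n/\Delta')/\kappa$.

Build a dual graph network on the same senders, with one receiver for each edge $(v,r)$ of $F$. This receiver has a reliable edge to $v$ and unreliable edges to the other neighbors of $r$. The network has at most $n$ nodes, and its receivers have $G'$-degree at most $\Delta'$.

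The adversary acts at each receiver as follows. If at least two of its $G'$-neighbors transmit, all of its unreliable edges are present. Otherwise none of them is. The receiver for $(v,r)$ then hears a message only in a round that serves $(v,r)$ in $F$. So a schedule under which every receiver hears a message must cover $F$. Letting $\eps\to0$ proves the theorem.\qed
\end{proof}

\end{document}
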